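\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\title[Zariski density and surjective arboreal representations]{Zariski density of polynomials with surjective arboreal Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over every number field, and in every even degree, the polynomials with surjective arboreal Galois representation are Zariski dense in moduli space. In degree two we show that they form a non-thin subset of the space of all monic quadratics. Both results are unconditional. The proofs combine conditions at finitely many places with Hilbert's reciprocity law.
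\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a polynomial $f\in K[x]$ of degree $d\geq2$ whose iterates $f^n$ are all separable. The roots of the iterates form a $d$-ary tree rooted at $0$, so the Galois group $G_{K,n}(f)$ of $f^n$ over $K$ is a subgroup of the $n$-fold iterated wreath product $[S_d]^n$. In the limit we obtain
\[G_K(f):=\varprojlim_n G_{K,n}(f)\leq[S_d]^\infty,\]
and the arboreal representation of $f$ is called \emph{surjective} when equality holds.

Odoni~\cite{Odoni} proved that equality holds for the generic monic polynomial. By Hilbert's irreducibility theorem, the monic $f\in K[x]$ with $G_{K,n}(f)\neq[S_d]^n$ therefore form a thin set for each fixed $n$, and one expects most $f$ to have surjective representation; see~\cite[\S1]{Specter}. However, a countable union of thin sets can be everything. Even Odoni's conjecture~\cite[Conjecture 7.5]{Odoni} that one such $f$ exists in each degree was settled for number fields only through the work of Looper~\cite{Looper}, Kadets~\cite{Kadets}, Benedetto--Juul~\cite{BJ} and Specter~\cite{Specter}, and it fails over some Hilbertian fields~\cite{DK}.

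These examples are special points of the $(d-1)$-dimensional moduli space $\mathcal{P}_d$ of polynomials modulo affine conjugation. Those of~\cite{BJ,Looper,Specter} lie on finitely many curves, and for $d\geq4$ all four constructions use multiple critical points. In general one has to compare the primes dividing different critical orbits, and already for cubics the finite index theorem of Bridy and Tucker~\cite{BT} assumes the \emph{abc} conjecture and Vojta's conjecture. To our knowledge, it has been open for every $d\geq3$ whether the polynomials with surjective representation are Zariski dense in $\mathcal{P}_d$. We settle this problem in all even degrees:

\begin{thm}\label{thm:dense}
Let $K$ be a number field, let $d\geq4$ be even, and let $X_d$ be the variety of monic polynomials $f$ of degree $d$ with $f(f(0))=f(0)\neq0$. Then the polynomials $f\in X_d(K)$ such that
\begin{enumerate}
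\item[\textup{(1)}] $G_K(f)=[S_d]^\infty$, and
\item[\textup{(2)}] $f$ has $d-1$ distinct critical points, whose orbits are infinite and pairwise disjoint,
\end{enumerate}
are Zariski dense in $X_d$. In particular, their conjugacy classes are Zariski dense in $\mathcal{P}_d$.
\end{thm}

For instance, $x^4-4x^3-24x^2+72x+6$ has both properties over $\QQ$; see Proposition~\ref{prop:example}.

When $d=2$ the moduli space is a curve, and the question of interest is whether the root of the tree can also be in general position. In the unconditional examples known to us, such as those of~\cite{HJLMS,Jones,Li,Odoni2,Stoll}, the root is either critical or preperiodic, and the polynomials lie on finitely many curves in the plane of monic quadratics. We remove this restriction:

\begin{thm}\label{thm:quad}
For every number field $K$, the set
\[\big\{(b,c)\in K^2\;:\;G_K(x^2+bx+c)=[S_2]^\infty\big\}\]
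is not thin; in particular, it is Zariski dense. Moreover,
\[G_\QQ\Big(x^2+\Big(\frac3N-\frac3M\Big)x+\frac3M\Big)=[S_2]^\infty\]
for all coprime integers $3<M<N$ with $N\equiv M+3\pmod 6$.
\end{thm}

Several of our tools come from earlier work. A strictly preperiodic root makes the terms of a single critical orbit nearly coprime, as in~\cite{BHL,Jones,Odoni2}. Auxiliary primes produce cycles at every level of the tree, as in~\cite{BJ,Looper,Specter}. Kadets~\cite{Kadets} reduces surjectivity in even degree to a statement about discriminants, and he removes all but one critical point from the discriminants by taking $f'$ to be a linear polynomial times a square.

The new step in Theorem~\ref{thm:dense} is to replace this square by a \emph{norm} from a quadratic extension $L/K$. This imposes no algebraic condition on $f$. Nevertheless, only one critical orbit affects the parity of the discriminants at primes inert in $L$, and reciprocity supplies a suitable inert prime at every level. For Theorem~\ref{thm:quad} we do not look for primitive prime divisors at all. Instead, we apply reciprocity at the \emph{smallest} index occurring in a multiplicative relation, using a congruence that Stoll~\cite{Stoll} used for $x^2+c$.

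We do not treat odd degrees. Also, for $d\geq4$ we do not prove density in the space of all monic polynomials, in which $X_d$ is a hypersurface.

\section{Main arguments}

For a finite place $v$ of $K$, we also write $v$ for the normalized valuation, and we let $\fm_v$ be the maximal ideal of the valuation ring of $K_v$. Every element of $1+4\fm_v$ is a square. If $v$ is odd, that is, $v\nmid2$, then $\chi_v$ denotes the quadratic character of the residue field. The quadratic Hilbert symbols $(\cdot,\cdot)_v$ are symmetric and bimultiplicative, and
\begin{equation}\label{eq:hilbert}
\prod_{\text{all }v}(y,z)_v=1\quad(y,z\in K^*),\qquad\quad (u,z)_v=\chi_v(u)^{v(z)}\quad(v\text{ odd},\ v(u)=0).
\end{equation}
We use the Chinese remainder theorem in the following form. Given nonempty open sets $U_v\subseteq K_v$, indexed by a finite set $S$ of finite places, the elements of $K$ that lie in every $U_v$ and are integral outside $S$ include a progression $z_0+D\ZZ$, with $D$ a positive integer.

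For monic $f\in K[x]$ of even degree $d$ and $n\geq1$, put
\[\Delta_n=(-1)^{d^n/2}\prod_{f'(c)=0}f^n(c),\]
where critical points are counted with multiplicity. If $f^n$ is separable, then $\Delta_n$ equals $\disc(f^n)$ up to a nonzero square. Indeed, as $\xi$ runs over the roots of $f^n$, the chain rule gives
\[\disc(f^n)=(-1)^{d^n/2}\prod_\xi(f^{n-1})'(f(\xi))\cdot\prod_\xi f'(\xi).\]
The first product is a $d$th power in $K$, and the second equals $d^{d^n}\prod_cf^n(c)$.

The following criterion is due to Stoll~\cite{Stoll} in the quadratic case and, in essentially this form, to Kadets~\cite{Kadets} in general. We include a proof in the appendix.

\begin{lem}\label{lem:criterion}
Let $f\in K[x]$ be monic of even degree $d$, with all iterates irreducible. Suppose that
\begin{enumerate}
\item[\textup{(i)}] for each $n\geq0$ and some (equivalently, every) root $\alpha$ of $f^n$, the Galois group of $f(x)-\alpha$ over $K(\alpha)$ contains $A_d$;
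\item[\textup{(ii)}] $\Delta_1,\Delta_2,\dots$ are linearly independent in $K^*/K^{*2}$.
\end{enumerate}
Then $G_K(f)=[S_d]^\infty$.
\end{lem}

Irreducibility and condition (i) will be checked locally.

\begin{lem}\label{lem:cycles}
Let $f\in K_v[x]$ be monic with integral coefficients and $v(f(0))=1$. Suppose that $f$ reduces to $x^kh(x)$, where $k\geq2$ and $h(0)\neq0$. Then for each $n\geq0$ there is a root $\alpha_n$ of $f^n$, of degree $k^n$ over $K_v$, such that $f(x)-\alpha_n$ has an Eisenstein factor of degree $k$ over $K_v(\alpha_n)$. If moreover $v\nmid k$ and $h$ is separable, then the Galois group of $f(x)-\alpha_n$ over $K_v(\alpha_n)$ contains a $k$-cycle.
\end{lem}

\begin{proof}
Start with $\alpha_0=0$, and suppose that $f(0)-\alpha_n$ is a uniformizer of $K_v(\alpha_n)$. By Hensel's lemma, $f-\alpha_n=u_1u_2$ over this field, with $u_1,u_2$ monic and reducing to $x^k,h$. As $u_2(0)$ is a unit, $u_1$ is Eisenstein. A root $\alpha_{n+1}$ of $u_1$ is a uniformizer of $K_v(\alpha_{n+1})$. So is $f(0)-\alpha_{n+1}$, since this field is ramified over $K_v$. This completes the induction. Under the extra hypotheses, inertia fixes the roots of $u_2$, and it permutes those of $u_1$ transitively through a tame, hence cyclic, quotient.
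\end{proof}

The next lemma, used in a special case in~\cite[\S4]{BJ}, says that escaping orbits consist of squares. Let $\|f\|_v$ be the largest absolute value of a coefficient of $f$.

\begin{lem}\label{lem:escape}
Let $v$ be finite, let $f\in K_v[x]$ be monic of even degree $d$, and let $z\in K_v$ satisfy $|4z|_v>\|f\|_v$. Then $f^n(z)\in K_v^{*2}$ and $|f^n(z)|_v\geq|z|_v$ for all $n\geq1$.
\end{lem}

\begin{proof}
We have $|z|_v>1$ and $|f(z)/z^d-1|_v\leq\|f\|_v/|z|_v<|4|_v$. Thus $f(z)$ is a square of absolute value $|z|_v^d$, and we may repeat the argument with $f(z)$.
\end{proof}

Finally, we separate one critical orbit from all of the others.

\begin{lem}\label{lem:inert}
Let $L/K$ be a quadratic extension, and let $f\in X_d(K)$ have separable iterates. Suppose that
\[f'(x)=d\,(x-\gamma)\,g_1(x)\,g_2(x),\]
where $\gamma\in K$ and $g_1,g_2\in L[x]$ are monic and conjugate over $K$. Let $v$ be a finite place, inert in $L$, at which $\gamma$ and the coefficients of $f$ are integral and $f(0)$ is a unit. If $n\geq1$ and $v(f^n(\gamma))$ is odd, then $v(\Delta_n)$ is odd and $v(\Delta_j)$ is even for all $j\neq n$.
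\end{lem}

\begin{proof}
For each $j\geq1$ we have
\[\Delta_j=\pm f^j(\gamma)\cdot N_{L/K}\Big(\prod_{g_1(c)=0}f^j(c)\Big).\]
A norm has even valuation at an inert place, so $v(\Delta_j)\equiv v(f^j(\gamma))\pmod2$. If some term of the orbit of $\gamma$ vanishes modulo $v$, then all later terms are congruent to the unit $f(0)$. Hence at most one term is a non-unit, and this term is $f^n(\gamma)$.
\end{proof}

The place $v$ may well divide terms of the other critical orbits. We need no bound on such common divisors, which is why Vojta's conjecture can be avoided.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Write $d=2m+2$. Choose a positive integer $e$ that is not a square in $K$, and let $L=K(\sqrt e)$. Given $a\neq0$ and a monic polynomial $g$ of degree $d-2$ with $\int_0^ag(t)\,dt\neq0$, define
\begin{equation}\label{eq:family}
\gamma=\frac{\int_0^at\,g(t)\,dt}{\int_0^ag(t)\,dt}\qquad\text{and}\qquad f(x)=a+d\int_0^x(t-\gamma)\,g(t)\,dt,
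\end{equation}
where the integrals are formal. Then $f$ is monic of degree $d$ and $f(0)=f(a)=a$, so $f\in X_d$. We will take
\begin{equation}\label{eq:norm}
g=P^2-eQ^2,\qquad P\text{ monic of degree }m,\qquad\deg Q<m.
\end{equation}

We first choose $a$. Fix four distinct primes $\fp_2,\fp_{d-1},\fp_d,\fr$ of $K$, none dividing $e\cdot d!$, such that $\fp_d$ is inert in $L$ and the other three split. Put $\kappa=(d-1)^{d-1}/d^d$. We require that
\begin{itemize}
\item $v(a)=1$ at $\fp_2,\fp_{d-1},\fp_d$, and $v(a)=0$ at $\fr$;
\item $|a|_v>1$ and $|4\kappa a^{d-1}|_v>1$ at each $v$ dividing $e\cdot d!$;
\item $v(a)\leq0$ at every other finite place.
\end{itemize}
The Chinese remainder theorem, applied to $1/a$, gives infinitely many such $a\in K^*$. Fix one of them, let $T$ be the set of finite places with $|a|_v>1$, and let $S=T\cup\{\fp_2,\fp_{d-1},\fp_d,\fr\}$. Then $|4\kappa a^{d-1}|_v>1$ for all $v\in T$, while $a$, $e$ and $d!$ are units outside $S$.

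Next, at each $v\in S$ we impose a nonempty open condition on $g\in K_v[x]$, which includes $\int_0^ag\neq0$.

\medskip
\noindent\textbf{Case 1:} Let $v=\fp_k$ with $k\in\{2,d-1,d\}$. We require that $g$ be integral with reduction $x^{k-2}(x-1)^{d-k}$, and that $v(\gamma)>0$. This holds for $g=x^{k-2}(x-1)^{d-k}$, because the numerator and denominator of $\gamma$ then have valuations $k$ and $k-1$. Under this condition $f$ is integral, with reduction
\[\bar f(x)=d\int_0^xt^{k-1}(t-1)^{d-k}\,dt=x^kh(x),\qquad h(0)=\pm d/k\neq0.\]
A multiple root of $h$ is a nonzero common root of $\bar f$ and $\bar f'$, so it could only be $1$. However, $\bar f(1)=\pm d\,(k-1)!\,(d-k)!/d!\neq0$. Thus all hypotheses of Lemma~\ref{lem:cycles} hold.

\medskip
\noindent\textbf{Case 2:} Let $v\in T$. We require that $|4f(\gamma)|_v>\|f\|_v$. This holds for $g=x^{d-2}$, since then
\[f=x^d-ax^{d-1}+a,\qquad\gamma=(d-1)a/d,\qquad f(\gamma)=a(1-\kappa a^{d-1}).\]
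By Lemma~\ref{lem:escape}, the condition implies that $f^n(\gamma)\in K_v^{*2}$ for all $n\geq2$.

\medskip
\noindent\textbf{Case 3:} Let $v=\fr$. We require that $g=(x-\theta_1)\cdots(x-\theta_{d-2})$ with $\theta_j\in K_v$ and $v(\theta_j)=-j$. This is a condition on the Newton polygon, so it is open. It gives $g(x)/g(0)\equiv1\pmod{\fm_v}$, whence $\int_0^ag\neq0$ and $\gamma\equiv a/2\pmod{\fm_v}$. In particular, $v(\gamma)=0$.

\medskip
Each of these conditions is met by some $g$ of the form~\eqref{eq:norm} with $P,Q\in K_v[x]$. At $\fp_d$ and at the places of $T$, take $P=x^m$ and $Q=0$. At the other three places $\sqrt e\in K_v$, and the polynomial $g$ exhibited above is a product of linear factors. Write it as $g_1g_2$ with $g_1,g_2$ monic of degree $m$, and take $P=(g_1+g_2)/2$ and $Q=(g_1-g_2)/(2\sqrt e)$.

Call $(a,P,Q)$ \emph{admissible} if $a$ is as above, the coefficients of $P,Q\in K[x]$ are integral outside $S$, and $g=P^2-eQ^2$ satisfies the condition at every $v\in S$. For each of our infinitely many $a$, the admissible $(P,Q)$ include a product of $2m$ progressions. Hence the admissible triples are Zariski dense in $\mathbb{A}^{d-1}$.

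The variety $X_d$ consists of the polynomials $a+x(x-a)u(x)$ with $a\neq0$ and $u$ monic of degree $d-2$, so it is irreducible of dimension $d-1$. The map $(a,P,Q)\mapsto f$ has finite fibers, because $a=f(0)$ and $P\pm\sqrt e\,Q$ are monic divisors of $f'$. It is therefore dominant, and the admissible triples give a Zariski dense subset of $X_d$. The map $X_d\to\mathcal{P}_d$ is dominant as well. Indeed, a fixed point of a polynomial of degree $d$ with simple critical points has a preimage other than itself, and an affine conjugation moves that preimage to $0$ and makes the polynomial monic. It remains to prove (1) and (2) when $f$ comes from an admissible triple.

We prove (1) using Lemma~\ref{lem:criterion}. By Lemma~\ref{lem:cycles} at $\fp_d$, every iterate of $f$ is irreducible. So, up to isomorphism of permutation groups, the Galois group of $f(x)-\alpha$ over $K(\alpha)$ is the same for all roots $\alpha$ of $f^n$. By Lemma~\ref{lem:cycles} at the three primes $\fp_k$, it contains a $d$-cycle, a $(d-1)$-cycle and a transposition, and hence it is $S_d$. This proves (i). Taking $n=0$, we also see that $\Delta_1$ is not a square.

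For (ii), fix $n\geq2$ and put $\gamma_n=f^n(\gamma)$. At $v=\fp_d$ we have $\gamma\in\fm_v$, and $f(z)\equiv a\pmod{\fm_v^2}$ for all $z\in\fm_v$. Thus $v(\gamma_n)=1$, and $(e,\gamma_n)_v=-1$ because $v$ is inert. At the archimedean places and at $\fp_2,\fp_{d-1},\fr$ the symbol $(e,\gamma_n)_v$ is trivial, since $e$ is a square there. At the places of $T$ it is trivial, since $\gamma_n$ is a square there. By~\eqref{eq:hilbert},
\begin{equation}\label{eq:newprime}
\text{some finite place $v\notin S$ is inert in $L$ and has $v(\gamma_n)$ odd.}
\end{equation}
We claim that $\gamma$ is integral at this place. Write $g=\sum_jb_jx^j$, so that the $b_j$ are $v$-integral, $b_{d-2}=1$, and
\[f(\gamma)=a-d\sum_{j=0}^{d-2}\frac{b_j\,\gamma^{j+2}}{(j+1)(j+2)}.\]
If $|\gamma|_v>1$, then $|4f(\gamma)|_v=|\gamma|_v^d>|\gamma|_v\geq\|f\|_v$. Lemma~\ref{lem:escape} would make $\gamma_n$ a square in $K_v$, contrary to~\eqref{eq:newprime}. So $\gamma$ is integral at $v$, and by~\eqref{eq:family} so is $f$.

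Lemma~\ref{lem:inert} now shows that $\Delta_n$ is the only one of $\Delta_1,\Delta_2,\dots$ with odd valuation at $v$. Hence no $\Delta_n$ with $n\geq2$ occurs in a linear relation in $K^*/K^{*2}$. As $\Delta_1$ is not a square, (ii) holds, and $G_K(f)=[S_d]^\infty$.

To prove (2), we work at $v=\fr$. Put $\theta_0=\gamma$, so that the critical points are $\theta_0,\dots,\theta_{d-2}$ and $v(\theta_i)=-i$. For each $i$ we have
\[f'(\theta_is)=d\,\theta_i^{\,i+1}\prod_{j>i}(-\theta_j)\cdot u_i(s),\]
where $u_i$ has degree $d-1$, integral coefficients and reduction $s^i(s-1)$. Therefore $\int_0^1u_i(s)\,ds$ is a unit, with reduction $-1/((i+1)(i+2))$. From $f(\theta_i)=a+\theta_i\int_0^1f'(\theta_is)\,ds$ we get
\[\lambda_i:=-v(f(\theta_i))=i(i+2)+\sum_{j=i+1}^{d-2}j.\]
Here $\lambda_{i+1}-\lambda_i=i+2$, $\lambda_0=(d-1)(d-2)/2$ and $\lambda_{d-2}=d(d-2)$. Since $d\geq4$, it follows that
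\[d-2<\lambda_0<\lambda_1<\dots<\lambda_{d-2}<d\lambda_0.\]
The coefficient of $x^{d-j}$ in $f$ has valuation at least $-j(d-2)$, so $v(f(z))=d\,v(z)$ whenever $v(z)<-(d-2)$. Thus $-v(f^n(\theta_i))=d^{n-1}\lambda_i$ for all $n\geq1$. These numbers are distinct for distinct pairs $(i,n)$, and (2) follows.
\end{proof}

\begin{rmk}
The argument needs all critical points but one to fall into conjugate pairs. This is impossible when $d$ is odd.
\end{rmk}

Lemma~\ref{lem:inert} depends on $0$ being strictly preperiodic. If $0$ is in general position, the terms of a critical orbit can share prime factors over which we have no control. For quadratic polynomials we use other primes instead, namely those modulo which the critical orbit becomes constant just after a prescribed time.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We use the coordinates $A=c$ and $B=b+c$, and begin with a sufficient condition for surjectivity.

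\begin{lem}\label{lem:quad}
Let $A,B\in K^*$ and $\phi(x)=x^2+(B-A)x+A$. Suppose that
\begin{enumerate}
\item[\textup{(1)}] at some odd place $v=\fp$, we have $v(A)=v(B)=1$ and $\chi_v(-B/A)=-1$;
\item[\textup{(2)}] every other finite place $v$ is of one of the following types:
\begin{enumerate}
\item[\textup{(a)}] $v$ is odd and $v(A)=v(B)=0$,
\item[\textup{(b)}] $v(A)\neq v(B)$ and $\min\{v(A),v(B)\}<0$,
\item[\textup{(c)}] $v$ is odd, $v(A)=-1$ and $v(A-B)\geq0$;
\end{enumerate}
\item[\textup{(3)}] $0<B<A<1$ in every real embedding of $K$;
\item[\textup{(4)}] $K$ has a real place or a place of type \textup{(c)}.
\end{enumerate}
Then $G_K(\phi)=[S_2]^\infty$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Let $\gamma=(A-B)/2$ be the critical point and put $\gamma_n=\phi^n(\gamma)$. Then $\Delta_1=-\gamma_1$, and $\Delta_n=\gamma_n$ for $n\geq2$. All iterates of $\phi$ are irreducible by Lemma~\ref{lem:cycles} at $\fp$, and condition (i) of Lemma~\ref{lem:criterion} is vacuous. So suppose, for a contradiction, that
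\begin{equation}\label{eq:relation}
\prod_{i\in I}\Delta_i\in K^{*2}
\end{equation}
for a finite nonempty set $I$ of positive integers.

At $\fp$ we have $\gamma_n\equiv A\pmod{\fm_\fp^2}$ for all $n\geq1$. Each $\Delta_n$ thus has valuation $1$, and $\#I$ is even. At a real place, the minimum value of $\phi$ is $\gamma_1=A-(A-B)^2/4>0$, so $\gamma_n>0$ for all $n\geq1$. At a place of type (b) or (c), put $\mu=\max\{|A|_v,|B|_v\}>1$, so that $\|\phi\|_v\leq\mu$. We claim that
\begin{equation}\label{eq:escape}
\gamma_n\in K_v^{*2}\quad\text{and}\quad|4\gamma_n|_v>\mu\qquad\text{for all }n\geq2.
\end{equation}
In type (b) we have $|4\gamma_1|_v=\mu^2$, and Lemma~\ref{lem:escape} applies to $\gamma_1$. In type (c) we have $v(\gamma_1)=-1$ and $\gamma_2\in\gamma_1^2(1+\fm_v)$, and the lemma applies to $\gamma_2$. This proves~\eqref{eq:escape}. In particular, at a place provided by (4), $\Delta_1$ is the only $\Delta_n$ that is not a local square. Hence $1\notin I$.

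Now let $k=\min I\geq2$, and put
\[z=\gamma_k,\qquad y=A-B-z,\qquad R=\phi(z)-y.\]
Then $\phi(y)=\phi(z)=A-yz$, and
\begin{equation}\label{eq:R}
R=B+z(1-y)=A-y(1+z)=z^2+(1+B-A)z+B.
\end{equation}
Case 1 below shows that $z$, $y$ and $R$ are nonzero. For each place $v$, define
\[\epsilon_v=(z,BR)_v\,(y,AR)_v\,(-1,A)_v.\]
By~\eqref{eq:hilbert} we have $\prod_v\epsilon_v=1$. We compute each factor.

\medskip
\noindent\textbf{Case 1:} Let $v=\fp$ and $t=B/A$. Since $\chi_v(-t)=-1$, the element $1+t$ is a unit. Modulo $\fm_v^2$ we have $z\equiv A$, $y\equiv-B$ and $R\equiv A+B$, and all three have valuation $1$. Therefore
\[\epsilon_v=\big(A,t(1+t)\big)_v\,(-B,1+t)_v\,(-1,A)_v=\chi_v(-t)=-1.\]

\noindent\textbf{Case 2:} Let $v$ be archimedean. If $v$ is real, then $A$, $B$ and $z$ are positive, and so is $R$ by (3) and the last expression in~\eqref{eq:R}. Hence $\epsilon_v=1$, and this is automatic if $v$ is complex.

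\medskip
\noindent\textbf{Case 3:} Let $v$ be of type (b) or (c). By~\eqref{eq:escape}, both $z$ and $-y/z=1-(A-B)/z$ are squares in $K_v$. So is $R$, by Lemma~\ref{lem:escape} applied to $x^2+(1+B-A)x+B$. Hence $\epsilon_v=(-1,A)_v^2=1$.

\medskip
\noindent\textbf{Case 4:} Let $v$ be of type (a), so that $z$, $y$ and $R$ are integral. By~\eqref{eq:R}, if $v(z)>0$ then $R\equiv B$, and if $v(y)>0$ then $R\equiv A$, modulo $\fm_v$. When $v(R)=0$, it follows that
\[\epsilon_v=\chi_v(BR)^{v(z)}\chi_v(AR)^{v(y)}=1.\]
When $v(R)>0$, it follows that $y$ and $z$ are units, so $\epsilon_v=\chi_v(yz)^{v(R)}$. In this situation $\phi(y)=\phi(z)\equiv y$, and hence $\gamma_i\equiv y\pmod{\fm_v}$ for all $i>k$. As $k=\min I$, the square in~\eqref{eq:relation} is congruent to $zy^{\#I-1}$. Since $\#I$ is even, we get $\chi_v(yz)=1$, and again $\epsilon_v=1$.

\medskip
Thus $\prod_v\epsilon_v=-1$, which is the desired contradiction.
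\end{proof}

For the explicit family in Theorem~\ref{thm:quad}, take $A=3/M$, $B=3/N$ and $\fp=3$. The hypotheses give $M\equiv N\not\equiv0\pmod3$, so $-B/A\equiv-1\pmod 3$. The primes dividing $MN$, which include $2$, are of type (b), and the remaining primes other than $3$ are of type (a). Conditions (3) and (4) are clear, so Lemma~\ref{lem:quad} applies.

For general $K$, fix distinct odd primes $\fp$ and $\fr$. By the Chinese remainder theorem, there is a progression $s_0+D\ZZ$ of elements $s$, integral away from $\fp$, such that
\[v_\fp(s)=-1,\qquad v_\fr(s)=1,\qquad v(s)>0\ \text{ for all }v\mid2.\]
For each such $s$ there is a progression $s_0'+D'\ZZ$ of elements $s'$, integral away from $\fp$, such that
\[v_\fp(s')=-1,\qquad\chi_\fp(-s/s')=-1,\qquad v_\fr(s'-s)\geq2,\]
and such that $v(s')=0$ at every $v\neq\fr$ with $v(s)>0$. Then $A=1/s$ and $B=1/s'$ satisfy (1), (2) and (4), with $\fr$ of type (c). If $s=s_0+D\ell$ and $s'=s_0'+D'\ell'$, then (3) also holds, provided that $\ell$ is large and $\ell'$ is large in terms of $\ell$.

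Finally, let $\Sigma\subset K^2$ be thin. There are a nonzero $F_0\in K[A,B]$ and irreducible $F_1,\dots,F_r\in K[A,B,Y]$, of degree at least $2$ in $Y$, such that a point $(A,B)$ lies outside $\Sigma$ whenever $F_0(A,B)\neq0$ and every $F_i(A,B,Y)$ is irreducible over $K$; see~\cite[\S3.1]{Serre}. Hilbert's theorem~\cite[Chapter 9]{Lang} states that finitely many irreducible polynomials over $K(\ell)$, in any number of variables, remain irreducible over $K$ for infinitely many positive integer values of $\ell$. Apply it with $A=1/(s_0+D\ell)$, and choose a large $\ell$ for which the $F_i$ remain irreducible in $K[B,Y]$, with the same degrees in $Y$, and $F_0$ remains nonzero. Then apply it again with $B=1/(s_0'+D'\ell')$. We obtain a point $(A,B)\notin\Sigma$ to which Lemma~\ref{lem:quad} applies.
\end{proof}

In small degree, the local conditions in the proof of Theorem~\ref{thm:dense} can be replaced by simple congruences, as in the following example.

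\begin{prop}\label{prop:example}
Let
\[f(x)=x^4-4x^3-24x^2+72x+6.\]
Then $G_\QQ(f)=[S_4]^\infty$, and the three critical orbits of $f$ are infinite and pairwise disjoint.
\end{prop}

\begin{proof}
We have $f(0)=f(6)=6$ and
\[f'(x)=4(x+3)(x-3-\sqrt3)(x-3+\sqrt3).\]
Moreover, $f\equiv x^4\pmod2$ and $f\equiv x^3(x-1)\pmod3$. By Lemma~\ref{lem:cycles}, all iterates of $f$ are irreducible, and each group in condition (i) of Lemma~\ref{lem:criterion} has order divisible by $4$ and by $3$. These groups therefore contain $A_4$.

If $z\equiv3\pmod6$, then $f(z)\equiv15\pmod{36}$. Hence $f^n(-3)/3\equiv5\pmod{12}$ for all $n\geq1$, and some prime $q\equiv\pm5\pmod{12}$ divides $f^n(-3)$ to an odd power. Such a prime is inert in $\QQ(\sqrt3)$. Lemma~\ref{lem:inert} gives condition (ii), and so $G_\QQ(f)=[S_4]^\infty$.

The critical values are $-30\pm48\sqrt3$ and $-237$. Their images under $f$ are approximately $7.3\cdot10^6$, $1.7\cdot10^8$ and $3.2\cdot10^9$, which are distinct points of $[10^6,10^{10}]$. Since $f$ maps $[10^6,\infty)$ injectively into $(10^{10},\infty)$, the last assertion follows.
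\end{proof}

\section{Appendix: Signs and Wreath Products}

Here we prove Lemma~\ref{lem:criterion}. Let $\Omega_n$ be the $n$th level of the $d$-ary rooted tree. The \emph{weight} of a vector in $\FF_2^{\Omega_n}$ is its number of nonzero coordinates.

\begin{lem}\label{lem:module}
Let $d$ be even. If a $[S_d]^n$-submodule $V\subseteq\FF_2^{\Omega_n}$ contains a vector of odd weight, then $V=\FF_2^{\Omega_n}$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\sigma:\FF_2^{\Omega_n}\to\FF_2^{\Omega_{n-1}}$ add up the coordinates in each set of $d$ siblings. It is equivariant and preserves the parity of the weight, so $\sigma(V)=\FF_2^{\Omega_{n-1}}$.

A vector $w\in V$ of odd weight has odd weight on some set of siblings. As $d$ is even, $w$ is not constant on this set. Let $\tau$ transpose two siblings at which $w$ differs. Then $w+\tau w\in V$ is supported on exactly these two vertices. The group $[S_d]^n$ is transitive on pairs of siblings, so $V$ contains $\ker\sigma$, and the lemma follows.
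\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Let $K_n$ be the splitting field of $f^n$, with $K_0=K$, and identify $\Omega_n$ with the set of roots of $f^n$. Let $n\geq1$, and assume inductively that $G_{K,n-1}(f)=[S_d]^{n-1}$. We must show that
\[H:=\Gal(K_n/K_{n-1})\leq\prod_{\alpha\in\Omega_{n-1}}S_d\]
is the full product. Let $\pi_\alpha:H\to S_d$ be the action on $f^{-1}(\alpha)$, and let $s:H\to\FF_2^{\Omega_{n-1}}$ record the signs of all the $\pi_\alpha$.

The abelianization of $[S_d]^{n-1}$ has order $2^{n-1}$. By (ii), the maximal abelian subextension of $K_{n-1}/K$ is therefore $K(\sqrt{\Delta_1},\dots,\sqrt{\Delta_{n-1}})$, and $\sqrt{\Delta_n}\notin K_{n-1}$. So some element of $H$ is an odd permutation of $\Omega_n$; that is, $s(H)$ contains a vector of odd weight. Since $H$ is normal in $G_{K,n}(f)$, the image $s(H)$ is a $[S_d]^{n-1}$-submodule. By Lemma~\ref{lem:module}, $s$ is surjective.

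Fix $\alpha\in\Omega_{n-1}$. The group $\pi_\alpha(H)$ contains an odd permutation and is normal in the Galois group of $f(x)-\alpha$ over $K(\alpha)$. By (i), the latter group is then $S_d$. Every proper normal subgroup of $S_d$ lies in $A_d$, so $\pi_\alpha(H)=S_d$.

We also have $\pi_\alpha(\ker\pi_\beta)=S_d$ for each $\beta\neq\alpha$. Otherwise this normal subgroup would lie in $A_d$. The nontrivial character $\sgn\circ\,\pi_\alpha$ would then factor through $\pi_\beta(H)=S_d$, and so would equal $\sgn\circ\,\pi_\beta$. This contradicts the surjectivity of $s$.

Consequently, if $U$ is a normal subgroup of $H$ with $\pi_\alpha(U)\supseteq A_d$, then
\[\pi_\alpha(U\cap\ker\pi_\beta)\supseteq\pi_\alpha\big([U,\ker\pi_\beta]\big)\supseteq[A_d,S_d]=A_d.\]
Starting from $U=H$ and running through all $\beta\neq\alpha$, we find that $H$ contains the copy of $A_d$ supported at $\alpha$. Thus $H\supseteq\prod_\alpha A_d$. As $s$ is surjective, $H=\prod_\alpha S_d$.
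\end{proof}

\end{document}
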